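# Thermodynamic Bethe Ansatz for Vector Perturbed $WD_n$ Minimal Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kink S-matrix of the vector perturbed $WD_n^{(k)}$ minimal models is fused to a system of $2n$ multiplets, and its thermodynamic Bethe ansatz is derived for all $n$ and all $k\ge3$. We prove a dilogarithm identity which shows that the ultraviolet central charge is exactly that of the minimal model. The same identity gives the central charge for the second vector perturbation and proves a conjecture of Balog and Hegedűs.

**1.** The exact S-matrix of an integrable perturbation of a conformal field theory [1] is found from symmetry and the bootstrap, which leave some freedom in the scalar factor and the particle content. The usual test of both is the thermodynamic Bethe ansatz (TBA) [2], which must return the central charge of the unperturbed theory. Adjoint perturbations of W minimal models passed this test long ago [3].

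For the vector perturbation of $WD_n^{(k)}$, Babichenko [4] proposed a fundamental S-matrix built on $A^{(2)}_{2n-1}$ RSOS weights. He examined $k=1$ and $k\to\infty$, and left open the case $k=2$, the spectrum and the full S-matrix. Vaysburd [5] distinguished two vector perturbations, "magnetic" and "electric", found the crossing parameter of each, and matched the fundamental amplitudes with known theories at $k=1,2,\infty$. Fused amplitudes for the unrestricted Toda solitons $a,b$ with $a+b\le n$ were constructed in [6], and the restricted spectrum for $n=2$ was discussed in [7]. We know of no TBA for the magnetic model at general $n$ and $k$.

For the electric model, Fendley [8] wrote the TBA and found the expected central charge numerically. In the simply laced case Balog and Hegedűs [9] reduced this to a dilogarithm sum, whose value they conjectured. We know of no proof of their conjecture.

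In this note we give the amplitudes of all kinks of the magnetic model, derive its TBA, and compute the ultraviolet central charge of both models exactly. The tower of kinks is analogous to the one proposed by Hollowood and Miramontes [10] for the $\mathbb{C}P^{n+1}$ sine-Gordon theories. As usual, the passage from the S-matrix to the central charge relies on the string hypothesis and on the plateau form of the ultraviolet solution. The dilogarithm identity is proved without such assumptions.

**2.** Consider the coset $SO(N)_k\times SO(N)_1/SO(N)_{k+1}$. For $N=2n$ it is $WD_n^{(k)}$, and odd $N$ will need no separate treatment. Its central charge is

$$c_k=\frac N2\Big(1-\frac{(N-1)(N-2)}{(N+k-2)(N+k-1)}\Big)=C_{k+1}-C_k,\qquad C_d=\frac{Nd(d-1)}{2(N+d-2)},\tag{1}$$

where $C_d$ is the central charge of $so(d)$ at level $N$. The magnetic field has dimension $k/(2(N+k-1))$ [5], which replaces the value printed in [4]. For $k=1,2$ it gives known diagonal scattering theories, so we take $k\ge3$. Put

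$$L=N+k-2,\quad \kappa=\tfrac k2-1,\quad \eta=L-\kappa=N+\kappa,\quad H=2\eta,\quad [u]=\sin\frac{\pi u}{L},\quad \phi_c=\frac{[c-u]}{[c+u]}.$$

Let $P_A,P_S,P_0$ project two vector kinks on the antisymmetric, symmetric traceless and singlet channels. Up to a scalar factor, the weights $W_{-u}$ of [4] (for odd $N$, those of [5]) are

$$\check R(u)=P_A+\phi_1\,(P_S+\phi_\kappa P_0).\tag{2}$$

The weights have period $L$, so their crossing parameter is fixed only modulo $L$. We return to the value $\kappa$ chosen in [4] in part 5. The magnetic model requires $\kappa-L=-\eta$ [5]. Thus $u=H\theta/2\pi i$, and $[1+u][\eta-u]\check R(u)$ is crossing symmetric under $u\to\eta-u$. We omit the usual gauge factor of quantum dimensions, which does not affect the Bethe equations.

Since $[N-1]=[k-1]$, the projectors generate the same Birman–Wenzl–Murakami algebra as those of $U_q(so(k))$ at $q=e^{i\pi/L}$, with the symmetric and antisymmetric channels interchanged [11]. In these terms (2) is the Jimbo–Miwa–Okado solution [12] for $so(k)$ at level $N$. We use this level-rank duality throughout.

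Define

$$f_c(u)=\frac{\tan\frac{\pi}{H}(u+c)}{\tan\frac{\pi}{H}(u-c)},\qquad \sigma_{ab}(u)=\exp\Big(-2\int_0^\infty\frac{d\omega}{\omega}\sinh 2u\omega\,\frac{\sinh a\omega\,\sinh b\omega\,\cosh(\kappa-1)\omega}{\sinh\omega\,\cosh\eta\omega\,\sinh L\omega}\Big).\tag{3}$$

The minimal fundamental amplitude with the two poles $u=1,\eta-1$ of [5] is $S_{11}=f_1\sigma_{11}\check R$. Unitarity is evident and $f_1$ is crossing symmetric. The representation

$$\frac{[c+u]}{[c-u]}=\exp\Big(2\int_0^\infty\frac{d\omega}\omega\sinh2u\omega\,\frac{\sinh(L-2c)\omega}{\sinh L\omega}\Big),$$

applied about $u=\eta/2$, gives the remaining crossing condition

$$\frac{\sigma_{11}(\eta-u)}{\sigma_{11}(u)}=\frac{[1+\eta-u][u]}{[1+u][\eta-u]}.$$

At $u=1$ the matrix (2) equals $P_A$. Repeated fusion gives kinks $K_a$ in the antisymmetric tensors of $O(N)$, or dually in the symmetric traceless tensors of $so(k)$. At level $N$ these exist exactly for $a\le N$. The constituents of $K_a$ are shifted in $u$ by $j-\frac{a+1}2$, $j=1,\dots,a$, so the masses are

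$$M_a=M\sin\frac{\pi a}{2N+k-2},\qquad a=1,\dots,N.\tag{4}$$

Multiplying the shifted amplitudes, with $\tau=|a-b|/2$ and $f_0=1$, we obtain

$$S_{ab}=X_{ab}\,\sigma_{ab}\,\check R_{ab},\qquad X_{ab}=f_\tau\, f_{\tau+1}^2\cdots f^2_{\frac{a+b}2-1}\,f_{\frac{a+b}2}.\tag{5}$$

Here $\check R_{ab}$ is the fused $so(k)$ matrix, equal to 1 on the highest weight. For generic $q$, its eigenvalue on the diagram with rows $(a+b-2\mu-\nu,\ \nu)$, where $\mu+\nu\le\min(a,b)$, is [13, 6]

$$\prod_{j=1}^{\mu+\nu}\phi_{\frac{a+b}2+1-j}\ \prod_{j=1}^{\mu}\phi_{\kappa+\frac{a+b}2-j}.\tag{6}$$

All poles of $S_{ab}$ in the physical strip $0<\mathrm{Re}\,u<\eta$ come from $X_{ab}$. Indeed, by (6) the matrix $D_{ab}\check R_{ab}$ is a Laurent polynomial in $e^{i\pi u/L}$, where

$$D_{ab}=\prod_{j=1}^{\min(a,b)}[u+\tau+j]\,[u+\tau+j-1+\kappa].$$

This remains true at our root of unity, because the fusing projectors are regular there for $a,b\le N$. Now insert

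$$\frac{\sinh a\omega\,\sinh b\omega}{\sinh\omega}=\sum_{j=1}^{\min(a,b)}\sinh(2\tau+2j-1)\omega$$

in (3) and expand at large $\omega$. Each term $e^{-2(u_0-u)\omega}$ produces a zero or a pole at $u_0$. The only terms that can fall inside the strip give zeros, at $u_0=L-\tau-j$ and $u_0=\eta-\tau-j+1$. These are exactly the zeros of $D_{ab}$ there, so $\sigma_{ab}\check R_{ab}$ is regular in the strip.

The two outer factors of $X_{ab}$ describe the fusions $K_aK_b\to K_{|a-b|}$ and $K_aK_b\to K_{a+b}$. For $a+b>N$ the latter pole is cancelled, since every surviving eigenvalue (6) contains $\phi_{(a+b)/2}$. The squared factors sit at the usual Coleman–Thun positions [14] for the masses (4). We therefore take (4) as the spectrum and test its completeness by the central charge.

**3.** We write kernels as Fourier transforms with $e^{iH\omega\theta/\pi}$. It is convenient to use the Dynkin diagram of $so(k+2)$. Its vector node $i=1$ carries the kinks, and the other nodes form the diagram of $so(k)$ and carry the magnons. A pair $(i,\ell)$ denotes $K_\ell$ if $i=1$, and a magnon string of length $\ell$ otherwise. The length is an integer on long nodes and lies in $\frac12\mathbb Z$ on the short node.

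Let $B$ be the symmetric matrix with diagonal entries $2\cosh\omega$ on long nodes and $4\cosh^2\frac\omega2$ on the short node. Its entries for adjacent nodes are $-1$ if both are long and $-2\cosh\frac\omega2$ otherwise, and all other entries vanish. Put

$$G_P(\ell,\ell')=\frac{\sinh\ell\omega\,\sinh(P-\ell')\omega}{\sinh\omega\,\sinh P\omega}=G_P(\ell',\ell)\qquad(\ell\le\ell').$$

The RSOS transfer matrices of $so(k)$ at level $N$ have strings with $0<\ell\le N$, and the restriction forbids holes among the strings with $\ell=N$ [15]. Combining their string equations with the phases (5) gives, for the densities $\rho$ of particles and $\tilde\rho$ of holes,

$$\tilde\rho_{i\ell}+\sum_{j,\ell'}\mathcal K^0_{i\ell,j\ell'}*\rho_{j\ell'}=\delta_{i1}\frac{M_\ell}{2\pi}\cosh\theta .\tag{7}$$

Here $\mathcal K^0_{i\ell,j\ell'}=B_{ij}G_L(\ell,\ell')$ unless $i=j=1$. The remaining block is $\delta_{ab}$ minus the transform of $\frac1{2\pi i}\partial_\theta\ln(X_{ab}\sigma_{ab})$. Each $f_c$ contributes $\cosh(\eta-2c)\omega/\cosh\eta\omega$ to it, so for $a\le b$

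$$\mathcal K^0_{1a,1b}=2\coth\omega\,\frac{\sinh a\omega\,\cosh(\eta-b)\omega}{\cosh\eta\omega}-\frac{\sinh a\omega\,\sinh b\omega\,\cosh(\kappa-1)\omega}{\sinh\omega\,\cosh\eta\omega\,\sinh L\omega}.$$

The equations with $i\ge2$, $\ell=N$ have no holes, and we use them to eliminate these strings. Since

$$G_L(\ell,\ell')-G_N(\ell,\ell')=\frac{G_L(\ell,N)G_L(N,\ell')}{G_L(N,N)}=\frac{\sinh\ell\omega\,\sinh\ell'\omega\,\sinh2\kappa\omega}{\sinh\omega\,\sinh L\omega\,\sinh N\omega},$$

the elimination replaces $G_L$ by $G_N$ outside the kink block. From the kink block it subtracts $\gamma_k(G_L-G_N)$, where

$$\gamma_k=\sum_{i,j\ge2}B_{1i}(B_{so(k)}^{-1})_{ij}B_{j1}=\frac{\cosh(\kappa-1)\omega}{\cosh\kappa\omega}.$$

The last equality follows from $\gamma_3=1$, $\gamma_4=1/\cosh\omega$ and $\gamma_{k+2}=1/(2\cosh\omega-\gamma_k)$. Now use

$$\sinh N\omega+2\sinh\kappa\omega\cosh\eta\omega=\sinh L\omega,$$
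$$\cosh(\eta-b)\omega\,\sinh N\omega-\cosh\eta\omega\,\sinh(N-b)\omega=\sinh b\omega\,\cosh\kappa\omega .$$

The kernel becomes that of $so(k+2)$ at level $N$ plus a term of rank one:

$$\mathcal K_{i\ell,j\ell'}=B_{ij}G_N(\ell,\ell')+\delta_{i1}\delta_{j1}\frac{\sinh\ell\omega\,\sinh\ell'\omega}{\sinh\omega\,\sinh N\omega}\,\frac{\cosh(\kappa+1)\omega}{\cosh\eta\omega}.\tag{8}$$

Its index set $\mathcal I$ consists of all $(i,\ell)$ with $0<\ell<N$, together with $(1,N)$. As a check, at $N=2$ the entries involving $K_2$ are the kernels of $f_1$ and $f_{1/2}$. These are the breather-breather and soliton-breather amplitudes of the sine-Gordon model at $\beta^2/8\pi=k/(2k+2)$, as they should be.

Minimizing the free energy at temperature $1/R$ gives the TBA equations

$$\ln(1+e^{\epsilon_{i\ell}})-\sum_{(j,\ell')\in\mathcal I}\mathcal K_{i\ell,j\ell'}*\ln(1+e^{-\epsilon_{j\ell'}})=\delta_{i1}RM_\ell\cosh\theta,\tag{9}$$

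$$c(R)=\frac3{\pi^2}\sum_{a=1}^N RM_a\int d\theta\,\cosh\theta\,\ln(1+e^{-\epsilon_{1a}}).$$

As $R\to0$, the plateau values $x_I=1/(1+e^{\epsilon_I})$ satisfy

$$\ln x_I=\sum_{J\in\mathcal I}\mathcal K_{IJ}(0)\ln(1-x_J).\tag{10}$$

Let $\mathcal L$ be the Rogers dilogarithm, with $\mathcal L(1)=\pi^2/6$. By the standard calculation [2], $c(0)$ is $\frac6{\pi^2}\sum_I\mathcal L(x_I)$ minus the same sum at $\theta=\infty$, where only the magnons survive.

The second sum is known. For $so(d)$ at level $N$, the equations (10) with kernel $B_{ij}G_N$ and $0<\ell<N$ have a unique solution in $(0,1)$, and [16]

$$\frac6{\pi^2}\sum\mathcal L(x_{i\ell})=C_d-\lfloor d/2\rfloor .\tag{11}$$

The first sum is given by our main identity.

**Theorem.** *For all $N\ge2$ and $k\ge3$, the equations (10) have a unique solution with $0<x_I<1$, and*

$$\frac6{\pi^2}\sum_{I\in\mathcal I}\mathcal L(x_I)=C_{k+1}-\lfloor k/2\rfloor.\tag{12}$$

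Subtracting (11) with $d=k$, we find

$$c(0)=C_{k+1}-C_k=c_k ,$$

which is the central charge (1).

**4.** We now prove the theorem. The solution of (10) is obtained from that of $so(k+1)$ by a Bäcklund transformation of Hirota's equation, of the kind used in [17]. The two dilogarithm sums are then compared by five-term relations, in the spirit of [18].

The matrix $B(0)$ is the Gram matrix of the simple coroots. At $\omega=0$ we have $G_N=\min(\ell,\ell')-\ell\ell'/N$, which is positive definite on $0<\ell<N$, and the last term of (8) is $\delta_{i1}\delta_{j1}\ell\ell'/N$. Hence $\mathcal K(0)$ is positive definite, and (10) has exactly one solution in $(0,1)$ [19]. It suffices to construct it.

*(a) Q-systems.* Let $1,\dots,p$ be the non-spinor nodes of $so(d)$. Its Q-system, for positive variables with $T_{0,m}=T_{i,0}=\Theta_0=1$, is

$$T_{i,m}^2=T_{i,m-1}T_{i,m+1}+T_{i-1,m}T_{i+1,m}\qquad(1\le i\le p),\tag{13}$$

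$$d\text{ even}:\quad T_{p+1,m}=\Theta_m^2,\quad \Theta_m^2=\Theta_{m-1}\Theta_{m+1}+T_{p,m},\tag{14}$$

$$d\text{ odd}:\quad T_{p+1,m}=\Theta_{2m},\quad \Theta_{2m}^2=\Theta_{2m-1}\Theta_{2m+1}+T_{p,m}^2,\quad \Theta_{2m+1}^2=\Theta_{2m}\Theta_{2m+2}+T_{p,m}T_{p,m+1}.\tag{15}$$

There is one equation for each $(i,\ell)$ with $0<\ell<N$. The two fork nodes share (14), and $\Theta_{2\ell}$ belongs to length $\ell$ on the short node. Define $x_{i\ell}$ as the last term of its equation divided by the left side.

Let $\lambda_i(\ell)$ be the piecewise linear interpolation of $\ln T_{i,\ell}$, of $\ln\Theta_\ell$ on a fork node, or of $\frac12\ln\Theta_{2\ell}$ on the short node. Its slope jumps by $\ln(1-x_{i\ell})$ at $\ell$, and $-\ln x_{i\ell}=\sum_jB_{ij}(0)\lambda_j(\ell)$. At $\omega=0$, $G_N$ is the Dirichlet Green function of $-\partial_\ell^2$. So if $T_{i,N}=Z$ for all $1\le i\le p+1$, then

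$$\ln x_{i\ell}=\sum_{j,\,\ell'<N}\big(B_{ij}G_N(\ell,\ell')\big)_{\omega=0}\ln(1-x_{j\ell'})-\delta_{i1}\frac\ell N\ln Z.\tag{16}$$

Read backwards with $Z=1$, this argument turns the solution in (11) into a solution of the Q-system.

Take now $d=k+2$ and suppose that

$$T_{i,N}=Z\quad(1\le i\le p+1),\qquad Z=1+T_{1,N-1}.\tag{17}$$

Put $x_{1N}=1/Z$. The sum $\sum_{b=1}^Nb\ln(1-x_{1b})$ telescopes to $-\ln Z$, and (16) becomes (10). Thus we need a positive solution of the $so(k+2)$ Q-system obeying (17).

*(b) The Bäcklund transformation.* Let $r=\lceil k/2\rceil$, so that $p=r-1$ for $so(k+2)$. Let $F_{i,m}$, with spinor variables $\Sigma_m$, be the solution of the $so(k+1)$ Q-system with $Z=1$.

For odd $k$ this defines $F_i$ only up to $F_{r-1,m}=\Sigma_m^2$. In that case we add

$$F_{r,m}=\Sigma_m^2+\Sigma_{m-1}\Sigma_{m+1},\qquad \Sigma_{-1}=\Sigma_{N+1}=0 .$$

For both parities set $F_{-1,m}=0$, $F_{0,m}=1$, and $F_{i,N+1}=0$ for $i\ge1$. Then $F$ satisfies (13) for $0\le i\le r-1$ and $1\le m\le N$.

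Define positive numbers $T_{i,m}$ for $1\le i\le r$, $1\le m\le N$ by $T_{0,m}=T_{i,0}=1$ and the recursion

$$T_{i,m}F_{i-1,m}=T_{i-1,m}F_{i,m}+T_{i,m-1}F_{i-1,m+1}.\tag{18}$$

At $m=N$ this gives (17). We claim that for $0\le m<N$

$$T_{i,m+1}F_{i,m}=T_{i,m}F_{i,m+1}+T_{i+1,m}F_{i-1,m+1}\qquad(0\le i<r),\tag{19}$$

$$T_{i,m+1}F_{i-1,m}=T_{i-1,m}F_{i,m+1}+T_{i,m}F_{i-1,m+1}\qquad(1\le i\le r).\tag{20}$$

For $i=0$, (19) is trivial. Use (19) at $(i-1,m)$ to eliminate $T_{i-1,m+1}$ from (18) at $(i,m+1)$, and apply (13) for $F$. This gives (20) at $(i,m)$. For $m=0$ the relations (19) and (20) coincide.

For $m\ge1$, use (19) at $(i,m-1)$ to eliminate $T_{i+1,m-1}$ from (18) at $(i+1,m)$. By (13) for $F$, the result is

$$T_{i,m}F_{i,m}-T_{i,m-1}F_{i,m+1}=T_{i+1,m}F_{i-1,m}.$$

On the other hand, (18) and (20) give

$$F_{i-1,m}(T_{i,m+1}F_{i,m}-T_{i,m}F_{i,m+1})=F_{i-1,m+1}(T_{i,m}F_{i,m}-T_{i,m-1}F_{i,m+1}).$$

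Together these yield (19) at $(i,m)$, which completes the induction.

*(c) The non-spinor nodes.* Put

$$\xi_{i,m}=\frac{T_{i-1,m}F_{i,m}}{T_{i,m}F_{i-1,m}},\quad \zeta_{i,m}=\frac{T_{i,m}F_{i,m+1}}{T_{i,m+1}F_{i,m}},\quad w_{i,m}=\xi_{i,m}\zeta_{i,m}=\zeta_{i-1,m}\xi_{i,m+1},\quad y_{i,m}=\frac{T_{i,m-1}F_{i,m+1}}{T_{i,m}F_{i,m}}.$$

Equations (18), (19), (20) express $1-\xi$, $1-\zeta$, $1-w$ as positive monomials. For $1\le i<r$ and $1\le m<N$ they give

$$\frac{\xi_{i,m}(1-\zeta_{i,m})}{1-w_{i,m}}=\frac{T_{i-1,m}T_{i+1,m}}{T_{i,m}^2}=x^T_{i,m},\qquad \frac{1-\xi_{i,m}}{1-w_{i,m}}=\frac{T_{i,m-1}T_{i,m+1}}{T_{i,m}^2}.$$

These two fractions add up to 1, so $T$ satisfies (13). Similarly,

$$\frac{1-\xi_{i+1,m}}{1-w_{i+1,m-1}}=\frac{F_{i,m-1}F_{i,m+1}}{F_{i,m}^2}=1-x^F_{i,m},\qquad y_{i,m}=\zeta_{i,m}(1-x^T_{i,m})=\zeta_{i,m-1}(1-x^F_{i,m}).$$

Apply the five-term relation

$$\mathcal L(\xi)+\mathcal L(\zeta)-\mathcal L(\xi\zeta)=\mathcal L\Big(\frac{\xi(1-\zeta)}{1-\xi\zeta}\Big)+\mathcal L\Big(\frac{\zeta(1-\xi)}{1-\xi\zeta}\Big)$$

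to the pairs $(\xi_{i,m},\zeta_{i,m})$ and $(\xi_{i+1,m},\zeta_{i,m-1})$:

$$\mathcal L(x^T_{i,m})+\mathcal L(y_{i,m})=\mathcal L(\xi_{i,m})+\mathcal L(\zeta_{i,m})-\mathcal L(w_{i,m}),$$
$$\mathcal L(x^F_{i,m})+\mathcal L(y_{i,m})=\mathcal L(\xi_{i+1,m})+\mathcal L(\zeta_{i,m-1})-\mathcal L(w_{i+1,m-1}).\tag{21}$$

The difference of these equations telescopes when summed over $i$ and $m$. On the boundary we have

$$w_{1,m}=\xi_{1,m+1},\qquad w_{i,0}=\zeta_{i,0},\qquad w_{i,N-1}=\zeta_{i-1,N-1}\ \ (i\ge2),\qquad \xi_{1,N}=x_{1N}.$$

Therefore

$$\mathcal L(x_{1N})+\sum_{i=1}^{r-1}\sum_{m=1}^{N-1}\big(\mathcal L(x^T_{i,m})-\mathcal L(x^F_{i,m})\big)=\sum_{m=0}^{N-1}\mathcal L(w_{r,m})-\sum_{m=1}^{N-1}\mathcal L(\xi_{r,m}).\tag{22}$$

*(d) An identity for the spinor nodes.* For $0<\alpha\le1$ and $\beta>0$ put

$$s=\frac{\alpha-\beta+2\alpha\beta}{1+\alpha\beta},\qquad U=\frac s\alpha,\qquad V=\frac{s(1+\alpha\beta)}{\alpha(1+\beta)^2},$$

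so that

$$1-s=\frac{(1-\alpha)(1+\beta)}{1+\alpha\beta},\qquad 1-U=\frac{\beta(1-\alpha)^2}{\alpha(1+\alpha\beta)},\qquad 1-V=\frac{\beta(1+\alpha\beta)}{\alpha(1+\beta)^2}.$$

If $s>0$, then

$$E(\alpha,\beta):=2\mathcal L(s)-\mathcal L(U)+\mathcal L(V)-\mathcal L\Big(\frac{\alpha\beta}{1+\alpha\beta}\Big)=2\mathcal L(\alpha)-2\mathcal L\Big(\frac\beta{1+\beta}\Big).\tag{23}$$

To see this, take $\alpha<1$ and insert the factorizations in $2\,d\mathcal L(z)=\ln z\,d\ln(1-z)-\ln(1-z)\,d\ln z$. All terms involving $\alpha-\beta+2\alpha\beta$ or $1+\alpha\beta$ cancel, and what remains is the differential of the right side. For fixed $\alpha$ the allowed $\beta$ form an interval starting at 0, and as $\beta\to0$ both sides tend to $2\mathcal L(\alpha)$. The case $\alpha=1$ follows by continuity.

Recall that $\mathcal L(a^2)=2\mathcal L(a)-2\mathcal L(\frac a{1+a})$ and $2\mathcal L(\frac12)=\mathcal L(1)$. For a sequence with $a_0=a_N=1$, summing the right side of (23) over consecutive pairs, in either order, therefore gives

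$$\sum E=\mathcal L(1)+\sum_{m=1}^{N-1}\mathcal L(a_m^2).\tag{24}$$

Below, $\mathcal S_T$ is the sum of dilogarithms in (12), and $\mathcal S_F$ is the sum in (11) for $d=k+1$.

*(e) Even $k$.* Put $a_m=F_{r-1,m}/F_{r,m}$ and $(\alpha,\beta)=(a_m,a_{m+1})$. By (15) for $F$, the values of $x^F$ on the short node are $\alpha^2$ at $\ell=m$ and $\alpha\beta/(1+\alpha\beta)$ at $\ell=m+\frac12$. Consequently, for $1\le m<N$,

$$\varpi_m:=\frac{F_{r,m-1}F_{r,m+1}}{F_{r,m}^2}=\frac{(1-\alpha^2)^2}{(1+a_{m-1}\alpha)(1+\alpha\beta)}.$$

At $i=r$, equations (18) and (20) read

$$1-\xi_{r,m}=\zeta_{r,m-1}\,\varpi_m\,\beta/\alpha,\qquad \zeta_{r,m}\,(\xi_{r,m}+\beta/\alpha)=1 .$$

Starting from $\xi_{r,0}=1$, induction on $m$ gives

$$\xi_{r,m}=U,\qquad \zeta_{r,m}=\frac{1+\alpha\beta}{(1+\beta)^2},\qquad w_{r,m}=V.$$

It follows that

$$\frac{T_{r-1,m}}{T_{r,m}}=\alpha U=s,\qquad \frac{T_{r,m-1}T_{r,m+1}}{T_{r,m}^2}=\varpi_m\frac{\zeta_{r,m-1}}{\zeta_{r,m}}=(1-s)^2 .$$

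So $\Theta_m=T_{r,m}^{1/2}$ satisfies (14), with $x^T=s$ on both fork nodes.

Add the spinor contributions to (22), noting that $s=U=1$ at $m=0$. By (24),

$$\mathcal S_T-\mathcal S_F=\sum_{m=0}^{N-1}E(a_m,a_{m+1})-\mathcal L(1)-\sum_{m=1}^{N-1}\mathcal L(a_m^2)=0 .$$

*(f) Odd $k$.* Write $A_m=T_{r-1,m}$ and $\Theta_{2m}=T_{r,m}$. For $1\le m\le N$, equations (20) at $(r,m-1)$ and (19) at $(r-1,m-1)$ read

$$\Theta_{2m}\Sigma_{m-1}^2=A_{m-1}(\Sigma_m^2+\Sigma_{m-1}\Sigma_{m+1})+\Theta_{2m-2}\Sigma_m^2,$$
$$A_m\Sigma_{m-1}^2=A_{m-1}\Sigma_m^2+\Theta_{2m-2}(\Sigma_m^2-\Sigma_{m-1}\Sigma_{m+1}).$$

Define $\Theta_{2m-1}=(\Theta_{2m-2}+A_{m-1})\Sigma_m/\Sigma_{m-1}$. The difference of the two equations gives

$$\Theta_{2m}-A_m=\Theta_{2m-1}\Sigma_{m+1}/\Sigma_m ,$$

and hence the first quadratic relation in (15). Their sum with coefficients $\Theta_{2m-2}$ and $A_{m-1}$ gives the second. Thus $T$ solves the Q-system.

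Put $a_m=A_m/\Theta_{2m}$ and $(\alpha,\beta)=(a_m,a_{m-1})$. On the short node, $x^T$ equals $\alpha^2$ at $\ell=m$ and $\alpha\beta/(1+\alpha\beta)$ at $\ell=m-\frac12$. The formulas just obtained give

$$\frac{\Sigma_{m-1}\Sigma_{m+1}}{\Sigma_m^2}=1-s,\qquad \zeta_{r-1,m-1}=1-V,\qquad y_{r-1,m}=1-U .$$

In particular $x^F=s$ on both fork nodes of $so(k+1)$. The quantities $x^F_{r-1,m}$ in (22) are auxiliary and must be removed. By (21) and $\mathcal L(z)+\mathcal L(1-z)=\mathcal L(1)$, for $1\le m<N$ we have

$$\mathcal L(x^F_{r-1,m})+\mathcal L(w_{r,m-1})-\mathcal L(\xi_{r,m})=\mathcal L(U)-\mathcal L(V).$$

At $m=N$ we have $s=U=1$, and the remaining term $\mathcal L(w_{r,N-1})=\mathcal L(\zeta_{r-1,N-1})$ also equals $\mathcal L(U)-\mathcal L(V)$. Hence, by (22) and (24),

$$\mathcal S_T-\mathcal S_F=2\mathcal L(1)-\sum_{m=1}^NE(a_m,a_{m-1})+\sum_{m=1}^{N-1}\mathcal L(a_m^2)=\mathcal L(1).$$

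By (11), $\frac6{\pi^2}\mathcal S_F=C_{k+1}-r$ for both parities. Since $\lfloor k/2\rfloor$ is $r$ for even $k$ and $r-1$ for odd $k$, (12) follows. ∎

For example, at $N=2$, $k=3$ the construction gives $T_{1,m}=1,3,4$ and $\Theta_m=1,2\sqrt2,5,4\sqrt2,4$. The identity (12) is then

$$\mathcal L(\tfrac14)+\mathcal L(\tfrac59)+2\mathcal L(\tfrac38)+\mathcal L(\tfrac9{25})=\frac{\pi^2}3 .$$

**5.** The theorem also settles the electric perturbation. Take the coset of level $k+1$, whose electric kinks connect vacua of level $k+2$ [5]. There is one massive multiplet, and the magnons are those of $so(k+2)$ at level $N$. Put

$$\mathcal K'=B_{ij}G_N,\qquad g_{i\ell}=\delta_{i1}G_N(1,\ell),\qquad v=\mathcal K'^{-1}g ,$$

so that $v_{i\ell}=(B^{-1})_{i1}\delta_{\ell1}$. In this notation, with the Fourier variable suitably rescaled, the TBA of [8] corresponds to the density equations

$$\rho_0+\tilde\rho_0=\frac M{2\pi}\cosh\theta+v^T*\tilde\rho,\qquad \tilde\rho+\mathcal K'*\rho=g*\rho_0 .$$

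If the magnon holes are counted as particles, the TBA takes the form (9) with a kernel $\mathcal K^e$. At $\omega=0$ we have $(B^{-1})_{11}=1$, so $1-g^Tv=1/N$ and

$$\mathcal K^e=\begin{pmatrix}1&-v^T\\-v&\mathcal K'^{-1}\end{pmatrix},\qquad (\mathcal K^e)^{-1}=\begin{pmatrix}N&Ng^T\\Ng&\mathcal K'+Ngg^T\end{pmatrix}.$$

Here $Ng_{1\ell}=N-\ell$. After the reflection $\ell\to N-\ell$, with the kink placed at $(1,N)$, the second matrix is exactly $\mathcal K(0)$.

Inverting the kernel in (10) exchanges $x$ and $1-x$. The ultraviolet sum of the electric model is therefore

$$\frac6{\pi^2}\sum_I\mathcal L(1-x_I)=|\mathcal I|-C_{k+1}+\lfloor k/2\rfloor.\tag{25}$$

For even $k$ the right side equals $N\big(N(\frac k2+1)-1\big)/(N+k-1)$. This is the conjecture of Balog and Hegedűs, eq. (59) of [9], whose $k$ and $2r$ are our $N$ and $k+2$. For odd $k$, (25) is its non-simply laced counterpart.

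By (11), the sum at $\theta=\infty$ is $|\mathcal I|-1-C_{k+2}+\lfloor k/2\rfloor+1$. Subtracting it from (25) gives

$$c(0)=C_{k+2}-C_{k+1}=c_{k+1}.$$

This also locates the proposal of [4]. With the pole-free scalar factor of [5, 8], its crossing parameter $k/2-1$ on vacua of level $k\ge5$ leads to $c_{k-1}$. The central charge $c_k$ is obtained with the crossing parameter $k/2-1-L$ and the $N$ multiplets (4).

**6.** For $N=4$ the magnetic model consists of two coupled Virasoro minimal models. Here (4) gives four multiplets, whose ratio $M_2/M_1=2\cos\frac\pi{k+6}$ agrees with [7], and (9) returns twice the Virasoro central charge for every $k\ge3$.

Two points remain open. We have located the multiple poles of (5), but have not matched their residues with Coleman–Thun diagrams. We have also not recovered the dimension of the perturbing field from (9). This would follow from periodicity of the associated Y-system under $\theta\to\theta+2\pi i(N+k-1)/H$, which we expect but have not proved.
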